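# The free fermion Segal CFT: optimal regularity, singular values, and thin surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tener constructed the unitary free fermion Segal CFT for spin Riemann surfaces with smoothly parametrized boundary. We show that it extends to Weil–Petersson parametrizations and no further. We replace the trace class property by an asymptotic formula for the singular values, in which the surface enters only through a capacity. When incoming and outgoing circles touch, the Weil–Petersson condition no longer makes the operator bounded. For Neveu–Schwarz incoming circles we find the necessary and sufficient condition in every genus, and for annuli we compute the norm exactly.

## 1. Introduction

Segal [Seg04] describes a conformal field theory as a rule which turns Riemann surfaces with parametrized boundary into trace class operators, and sewing into composition. For the free fermion, the necessary analysis was carried out by Tener [Ten16a]. He assumes that the parametrizations are smooth, that the boundary circles are disjoint, and that sewing creates no closed component.

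Later work has approached these assumptions from two sides. Radnell, Schippers and Staubach [RSS16] proposed Weil–Petersson parametrizations as the natural analytic setting for Segal CFT. On the one-particle level, the fermionic Grunsky operator of a Weil–Petersson curve is Hilbert–Schmidt [KSS25], and Martino and Wang [MW26] recently proved the converse. On the other side, Tener [Ten16b] and Henriques and Tener [HT25, HT26] constructed bounded operators for *thin* surfaces, whose incoming and outgoing boundaries meet. The result of [HT26] holds for every conformal net, in genus zero and for smooth embeddings.

This paper has three purposes: to find the exact regularity that the free fermion requires, to determine the size of its operators, and to decide when a thin surface gives a bounded operator. We now state the results.

Let $\mathcal R$ be the class of compact spin Riemann surfaces $X=(\Sigma,L,\Phi,\beta)$ without closed components whose boundary parametrizations are absolutely continuous, with absolutely continuous inverses. These are the parametrizations along which half-densities pull back unitarily. As in [Ten16a], the boundary splits into an incoming part $\Gamma^0$ and an outgoing part $\Gamma^1$, and $X$ has a Hardy space $H^2(X)$. Let $E(X)$ be the space of all *bounded* maps between the boundary Fock spaces which satisfy the $H^2(X)$ commutation relations.

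**Theorem A.** *For $X\in\mathcal R$, we have $E(X)\neq0$ if and only if every boundary parametrization is Weil–Petersson. On such surfaces the following hold.*

1. *(Existence) $E(X)$ is spanned by a homogeneous trace class operator $T_X\ne0$.*
2. *(Non-degeneracy) $T_X$ is injective if $\Gamma^1$ meets every component of $\Sigma$, and has dense range if $\Gamma^0$ does.*
3. *(Monoidal) $E(X\sqcup X')=E(X)\hat\otimes E(X')$.*
4. *(Sewing) Sew an incoming circle to an outgoing circle of the same spin type. Write the result as $\hat X\sqcup Y$, with $\hat X\in\mathcal R$ and $Y$ closed or empty. If $Y$ carries no non-zero holomorphic spinor, the partial supertrace is an isomorphism $E(X)\to E(\hat X)$. Otherwise it vanishes on $E(X)$.*
5. *(Reparametrization) $E$ is covariant for projective unitary representations of the Weil–Petersson group by even operators.*
6. *(Unitarity) $E(\overline X)=E(X)^*$.*

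Let $h$ be the harmonic function on $\Sigma$ equal to $0$ on $\Gamma^0$ and to $1$ on $\Gamma^1$. The capacity of $X$ is $\kappa=\int_\Sigma|\nabla h|^2$.

**Theorem B.** *Let $X$ be Weil–Petersson, and let $s_1\ge s_2\ge\cdots$ be the singular values of $T_X$. If $\kappa=0$, then $T_X$ has rank one. Otherwise, as $E\to\infty$,*
$$
\#\{n: s_n\ge e^{-E}s_1\}\ \sim\ \frac1{2\sqrt\pi}\Big(\frac{\pi\kappa E}{12}\Big)^{-1/4}\exp\sqrt{\frac{\pi\kappa E}{3}} .
$$
*In particular $\log s_n\sim-\frac{3}{\pi\kappa}(\log n)^2$, and $T_X$ lies in every Schatten class $\mathcal B_p$, $p>0$.*

For a round annulus this is the Cardy, or Hardy–Ramanujan, formula. In general even the constant in front is independent of the genus and the spin structure. The closest earlier results concern one-particle restriction operators, whose exponential rate of decay is given by a capacity [Wid72, FM80]. Our proof needs the corresponding eigenvalue count with a bounded, almost periodic remainder.

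We turn to thin surfaces. Let $S$ be a Weil–Petersson surface whose boundary is all outgoing. Let $\varphi_1,\dots,\varphi_n:\overline{\mathbb D}\to S$ be continuous injections, holomorphic on the open disk $\mathbb D$, with disjoint images $C_j$. The $C_j$ may meet $\partial S$ in any way. The surface $S\setminus\bigcup\varphi_j(\mathbb D)$ determines an operator $T_\varphi$ on finite energy vectors, normalized to send the vacuum to a unit vector (Section 6.1). It is also defined for any univalent $\varphi:\mathbb D\to\mathbb D$ with $\varphi(0)=0$, with no assumption at the boundary.

For such a self-map, define $\vartheta_\varphi$ on $\varphi(\mathbb D)$ by $\vartheta_\varphi(\varphi(\zeta))=\arg\big(\zeta\varphi'(\zeta)/\varphi(\zeta)\big)$, with $\vartheta_\varphi(0)=0$. Put
$$
\mathcal E(\varphi)=\inf\Big\{\frac1{2\pi}\int_{\mathbb D}|\nabla\vartheta|^2:\ \vartheta\in W^{1,2}_0(\mathbb D),\ \vartheta=\vartheta_\varphi\text{ on }\varphi(\mathbb D)\Big\}\in[0,\infty].
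$$
Let $m(\varphi)=\lim_{r\uparrow1}m_r$, where $\mathbb D\setminus\varphi(r\overline{\mathbb D})$ is conformal to $\{e^{-m_r}<|z|<1\}$.

**Theorem C.**

1. *Every univalent $\varphi:\mathbb D\to\mathbb D$ with $\varphi(0)=0$ satisfies*
$$\|T_\varphi\|^{24}=|\varphi'(0)|\,e^{\mathcal E(\varphi)+m(\varphi)}.$$
2. *For general $S$, choose simply connected domains $U_j\subset\mathring S$ containing the part in $\mathring S$ of a neighborhood of $C_j$. Let $g_j:U_j\to\mathbb D$ be conformal with $g_j(\varphi_j(0))=0$. Then $T_\varphi$ is bounded if and only if $\mathcal E(g_j\circ\varphi_j)<\infty$ for every $j$.*

The criterion holds for all $C^2$ embeddings, and it fails for some $C^1$ Weil–Petersson curves (Section 6.4). Thus Theorem A does not extend to thin surfaces as it stands. The function $\vartheta_\varphi$ is the winding function of Viklund and Wang [VW20], and one step of our proof is a smooth case of their energy duality. We do not treat thin surfaces with Ramond incoming circles.

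## 2. Background

### 2.1 Fermionic Fock space

Let $H_{NS}$ and $H_R$ be the $L^2$ spaces of $2\pi$-antiperiodic and $2\pi$-periodic functions, with measure $dx/2\pi$. They have bases $e_n=e^{inx}$, with $n\in\mathbb Z+\frac12$ and $n\in\mathbb Z$ respectively. Multiplication by $e^{ix/2}$ converts the Neveu–Schwarz conventions of [Ten16a] into ours. Let $p$ project onto the modes $n\ge0$, let $J$ be complex conjugation, and put $(f,g)=\langle f,Jg\rangle$.

For a projection $P$ on a Hilbert space, a *$P$-vacuum* is a non-zero vector killed by $a(f)$ for $f\in\operatorname{ran}P$ and by $a(g)^*$ for $g\in\ker P$. The Fock space $\mathcal F_p$ is the irreducible representation of the canonical anticommutation relations with a $p$-vacuum $\Omega$. We write
$$\psi^+(f)=a(f),\qquad \psi^-(f)=a(Jf)^*,\qquad\text{so that}\quad \{\psi^+(f),\psi^-(g)\}=(f,g).$$

We use the following facts from [Ten16a, §2.1].

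- The space $\mathcal F_p$ contains a $P$-vacuum if and only if $P-p$ is Hilbert–Schmidt. That vacuum is homogeneous and unique up to scale.
- A unitary $u$ with $[u,p]$ Hilbert–Schmidt is implemented by a homogeneous unitary $U$. Its parity is that of the Fredholm index of $pup$ on $\operatorname{ran}p$.
- The partial supertrace $\operatorname{tr}^s$ is a bimodule map for operators on the untraced factors. For homogeneous $y,z$ it satisfies $\operatorname{tr}^s(y(1\hat\otimes z))=(-1)^{\deg y\deg z}\operatorname{tr}^s((1\hat\otimes z)y)$.

### 2.2 Weil–Petersson homeomorphisms

Let $\mathrm{AC}$ be the group of increasing bijections $\gamma$ of $\mathbb R$ such that $\gamma(x+2\pi)=\gamma(x)+2\pi$ and $\gamma^{\pm1}$ are absolutely continuous. The formula $u_\gamma f=\sqrt{\gamma'}\,f\circ\gamma$ defines unitaries on $H_{NS}$ and $H_R$ which commute with $J$.

We call $\gamma$ *Weil–Petersson* if $\log\gamma'\in H^{1/2}(S^1)$. By Shen's theorem [She18] this is the usual Weil–Petersson class, a group of quasisymmetric maps. The proof of the following result is deferred to Section 7.

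**Theorem 2.1.** *For $\gamma\in\mathrm{AC}$ and either spin type, $[u_\gamma,p]$ is Hilbert–Schmidt if and only if $\gamma$ is Weil–Petersson.*

In that case the implementing unitary $U_\gamma$ is even. Indeed, $JpJ$ differs from $1-p$ by an operator of rank at most one, so $pu_\gamma p$ and $(1-p)u_\gamma(1-p)$ have the same index. These two indices also sum to zero.

### 2.3 The smooth theory

Given $X$, let $H^i$ be the sum of the spaces $H_{NS}$ and $H_R$ over the circles of $\Gamma^i$. Let $p_i=\bigoplus p$, let $\mathcal F^i$ be the corresponding Fock space, and put $p_\Gamma=p_1\oplus(1-p_0)$.

For smooth parametrizations, a section of $L$ pulls back to $f(x)\sqrt{dx}$ on each circle. The Hardy space $K=H^2(X)\subset H^1\oplus H^0$ is the closure of the boundary values of holomorphic sections which are smooth up to the boundary. A homogeneous $T:\mathcal F^0\to\mathcal F^1$, with $\epsilon=(-1)^{\deg T}$, satisfies the *$K$ commutation relations* if
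$$a(f^1)T=\epsilon Ta(f^0)\quad(f\in K),\qquad a(g^1)^*T=-\epsilon Ta(g^0)^*\quad(g\in K^\perp).$$
A general $T$ satisfies them if its homogeneous parts do.

**Theorem 2.2** ([Ten16a, Theorems 4.5, 6.1, 6.2, Proposition 4.9, §5.1]). *Let $X$ be smoothly parametrized, and let $q$ project onto $K=H^2(X)$.*

(a) *$q-p_\Gamma$ is trace class.*

(b) *$K^\perp=(1\oplus-1)JK$, and $H^2(\overline X)=JK$.*

(c) *If a set of boundary circles omits a circle from each component of $\Sigma$, then $K$ and $K^\perp$ project densely to the corresponding summands.*

(d) *The trace class solutions of the $K$ commutation relations form a line. These lines have properties 1–6 of Theorem A, for smooth reparametrizations and for sewings with $Y=\emptyset$. The disk gives $\Omega$, and the round annulus gives $r^{L_0}$.*

## 3. Spin Riemann surfaces and their Hardy spaces

### 3.1 Rough parametrizations

Every $X\in\mathcal R$ arises from a smoothly parametrized $X_0$ by precomposing the parametrizations with maps $\gamma_j\in\mathrm{AC}$. We put
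$$H^2(X)=\Big(\bigoplus_j u_{\gamma_j}\Big)H^2(X_0),$$
and call $X$ Weil–Petersson if all the $\gamma_j$ are. Neither definition depends on $X_0$.

Statements (b) and (c) of Theorem 2.2 persist for every $X\in\mathcal R$. By (b), the commutation relations take the form
$$\psi^\pm(f^1)\,T=\epsilon\,T\,\psi^\pm(f^0)\qquad(f\in K).\tag{3.1}$$

Classically, $K$ consists of the boundary values of the sections of *Hardy class*: those holomorphic on $\mathring\Sigma$, with bounded $L^2$ means on concentric circles in each collar ([Bel92, §6], [Ten16a, §3.1]). Such a section vanishes on a component of $\Sigma$ if it vanishes on one of the boundary circles of that component.

### 3.2 Sewing

Let $X$ be Weil–Petersson, and let $j^1\subset\Gamma^1$ and $j^0\subset\Gamma^0$ have the same spin type. Identify collars of $j^1$ and $j^0$ with collars of $S^1$ in $\mathbb D$ and in the exterior disk. In the coordinate $\zeta=-i\log z$, sections are periodic or antiperiodic functions times $\sqrt{d\zeta}$. The gluing map is then a Weil–Petersson homeomorphism $\gamma$.

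By conformal welding [TT06, Ch. 2], there are conformal maps of the two disks onto the two sides of a quasicircle, fixing $0$ and $\infty$, whose lifts to the coordinate $\zeta$ satisfy $\phi_1=\phi_0\circ\gamma$ on $\mathbb R$. Moreover $\log\phi_0'$ and $\log\phi_1'$ have finite Dirichlet integrals. Hence $\sqrt{\phi_i'}\in H^2$, the seam is rectifiable, and the $\phi_i$ are absolutely continuous on $\mathbb R$. These maps give the sewn surface its complex structure, which is unique because quasicircles are removable.

The function $\log\phi_1'-(\log\phi_0')\circ\gamma-\log\gamma'$ takes values in $2\pi i\mathbb Z$. It lies in $H^{1/2}$, since quasisymmetric maps preserve $H^{1/2}$ [NS95], and so it is constant. We may therefore choose the square roots so that $\sqrt{\phi_1'}=u_\gamma\sqrt{\phi_0'}$, with $u_\gamma$ acting on periodic functions. Pulling back half-forms with these square roots defines the spin bundle across the seam.

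Write the sewn surface as $\hat X\sqcup Y$. For $f\in K$ put $\delta f=f_{j^1}-f_{j^0}$, and let $\hat f$ denote the remaining components of $f$.

**Lemma 3.1.**

(a) *The set $\{\hat f:f\in\ker\delta\}$ contains a dense subspace of $H^2(\hat X)$.*

(b) *$\{f\in\ker\delta:\hat f=0\}\cong H^0(Y,L)$.*

(c) *$\delta$ has dense range if and only if $H^0(Y,L)=0$.*

*Proof.* A section holomorphic across the seam pulls back to a section of Hardy class near $j^0$ and $j^1$, because $\sqrt{\phi_i'}\in H^2$. Its two boundary values agree by the choice of square roots. This proves (a).

Conversely let $f\in\ker\delta$, and write its section near the seam as a function $F$ times a holomorphic frame, in a planar coordinate $w$. On either side, $F\,dw$ pulls back to a product of two $H^2$ functions and a bounded function, so it is of class $H^1$. Cauchy's formula therefore holds on both half-collars. When the two formulas are added, the integrals over the seam cancel, so $F$ extends holomorphically across it. If also $\hat f=0$, the section vanishes on $\hat X$. This proves (b).

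A vector $v$ is orthogonal to the range of $\delta$ exactly when the vector with components $v$ at $j^1$, $-v$ at $j^0$, and $0$ elsewhere lies in $K^\perp$. By Theorem 2.2(b), this says that $(Jv,Jv)$ belongs to the space in (b). ∎

## 4. The free fermion Segal CFT

In this section we prove Theorem A.

### 4.1 Necessity

**Proposition 4.1.** *If $E(X)\ne0$, then $X$ is Weil–Petersson.*

*Proof.* Take a homogeneous $T\neq0$ in $E(X)$. Let $p_i'$ be the conjugate of $p_i$ by $\bigoplus u_{\gamma_j}$. By Theorem 2.2(a), $R=q-\big(p_1'\oplus(1-p_0')\big)$ is trace class.

For $f\in\operatorname{ran}p_1'$ we have $(f,0)+R(f,0)\in K$. The commutation relations then give
$$\|a(f)T\|\le2\|T\|\,\|R(f,0)\|.$$
For $g\in\ker p_1'$ we have $(g,0)-R(g,0)\in K^\perp$, which gives the same bound for $a(g)^*T$.

Let $b_k$ enumerate the operators $a(f)$ and $a(g)^*$, as $f$ and $g$ run through orthonormal bases of these two subspaces. Any $\xi\ne0$ in the range of $T$ satisfies $\sum\|b_k\xi\|^2<\infty$. The $b_k^*b_k$ are commuting projections with $\|b_k^*b_k\xi\|=\|b_k\xi\|$. Hence $\prod_{k>N}(1-b_k^*b_k)\xi\ne0$ for large $N$, and this vector is killed by every $b_k$ with $k>N$.

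Now apply $b_1,\dots,b_N$ in turn, skipping any which gives zero. The result is a $p_1'$-vacuum in $\mathcal F^1$. Thus $p_1'-p_1$ is Hilbert–Schmidt, and the outgoing $\gamma_j$ are Weil–Petersson by Theorem 2.1. For the incoming circles, apply the same argument to $T^*\in E(\overline X)$. ∎

### 4.2 Existence and uniqueness

Let $X$ be smoothly parametrized. Write $K=K'\oplus K^+\oplus K^-$, where the summands come from the components of $\Sigma$ with both kinds of boundary, with outgoing boundary only, and with incoming boundary only.

By Theorem 2.2(c), $K'$ is the graph of a closed, densely defined, injective operator with dense range, from outgoing to incoming data. Write its polar decomposition as $Ve^{-D}$, with $V$ unitary and $D$ self-adjoint. With $\rho(t)=(1+e^{-2t})^{-1}$, the projection onto $K'$ is
$$\begin{pmatrix}\rho(D)&(2\cosh D)^{-1}V^*\\ V(2\cosh D)^{-1}&V(1-\rho(D))V^*\end{pmatrix}.\tag{4.1}$$
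By Theorem 2.2(a), $D$ has an orthonormal eigenbasis $v_k$ whose eigenvalues satisfy $\sum e^{-|t_k|}<\infty$.

**Proposition 4.2.** *We have $\dim E(X)=1$. The non-zero singular values of $T_X/\|T_X\|$ are the numbers $\exp(-\sum_{k\in I}|t_k|)$, where $I$ ranges over finite sets of indices.*

*Proof.* Let $P=1_{[0,\infty)}(D)$, and let $q^\pm$ project onto $K^\pm$. By (4.1) and Theorem 2.2(a), the projections
$$P^1=P\oplus q^+,\qquad P^0=VPV^*\oplus(1-q^-)$$
differ from $p_1$ and $p_0$ by trace class operators. Let $\Omega^i\in\mathcal F^i$ be their unit vacua.

Let $T\in E(X)$ be homogeneous. The relations coming from $K'$ give
$$a(v_k)T=\epsilon e^{-t_k}Ta(Vv_k),\qquad a(v_k)^*T=\epsilon e^{t_k}Ta(Vv_k)^*.$$
Together with the relations from $K^+$, they show that $T\Omega^0=c\,\Omega^1$ for some scalar $c$.

Consider the occupation number bases built on $\Omega^0$ and $\Omega^1$. By the relations from $K^-$, the operator $T$ kills each basis vector with an excitation in the summand belonging to $K^-$. It sends the basis vector with excitations $(Vv_k)_{k\in I}$ to $\pm c\exp(-\sum_{k\in I}|t_k|)$ times the one with excitations $(v_k)_{k\in I}$.

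Thus $c$ determines $T$, and the parity of $T$ is fixed by those of the $\Omega^i$. A non-zero solution exists by Theorem 2.2(d). ∎

### 4.3 Reparametrization and its consequences

Let $X$ be Weil–Petersson. By Theorem 2.1, $\bigoplus u_{\gamma_j}$ is implemented on $\mathcal F^i$ by an even unitary $U_i=\bigotimes U_{\gamma_j}$. Then (3.1) gives
$$E(X)=U_1\,E(X_0)\,U_0^*.\tag{4.2}$$
This proves property 5. It also transfers properties 1, 2, 3 and 6 from Theorem 2.2(d) and Proposition 4.2.

### 4.4 Sewing

The argument refines that of [Ten16a, §4.2]. Put $T=T_X$. For an operator $x$ on the Fock space of the sewn circle, let $\tau(x)=\operatorname{tr}^s((1\hat\otimes x)T)$.

Let $x$ be a product of $\ell$ fields, let $\psi$ be either of $\psi^\pm$, and let $f\in K$. Multiplying (3.1) by $1\hat\otimes x$ and taking the partial supertrace gives
$$(-1)^\ell\psi(\hat f^1)\tau(x)-\epsilon\,\tau(x)\psi(\hat f^0)=\tau\big((-1)^\ell\psi(f_{j^0})\,x-x\,\psi(f_{j^1})\big).\tag{4.3}$$
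Taking $x=1$ and $f\in\ker\delta$, Lemma 3.1(a) shows that $\tau(1)\in E(\hat X)$.

Suppose $H^0(Y,L)\ne0$. By Lemma 3.1(b) there is $f\in K$ with $\hat f=0$ and $f_{j^0}=f_{j^1}=v\neq0$. With $\psi=\psi^+$ and $x=a(v)^*$, equation (4.3) reads $\|v\|^2\tau(1)=0$.

Suppose instead that $H^0(Y,L)=0$, and assume for a contradiction that $\tau(1)=0$. We show by induction that $\tau$ vanishes on all products of fields. If it vanishes on products of length at most $\ell$, then (4.3) and the anticommutation relations give $\tau(x\,\psi(\delta f))=0$. By Lemma 3.1(c), $\tau$ therefore vanishes on products of length $\ell+1$.

Since $T$ is trace class, $\tau$ is normal, and so $\tau=0$ by irreducibility. Taking $x$ of rank one gives $T=0$, a contradiction. Hence $\tau(1)$ spans $E(\hat X)$, and Theorem A is proved. ∎

## 5. Singular values

In this section we prove Theorem B. By (4.2) we may take smooth parametrizations. By Proposition 4.2, components with only one kind of boundary affect neither the normalized singular values nor $\kappa$, and if there are no other components then $T_X$ has rank one. We therefore assume $K=K'\ne0$.

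### 5.1 The one-particle spectrum

**Proposition 5.1.** *There are a continuous $\mathbb Z^b$-periodic function $\Psi$ on $\mathbb R^b$ and a vector $\omega\in\mathbb R^b$ such that*
$$\sum_k\big(\rho(t_k+t)-\rho(t_k)\big)=\frac{\kappa t}{2\pi}+\Psi(t\omega)-\Psi(0)\qquad(t\in\mathbb R).\tag{5.1}$$

*Proof.* For a smooth real function $v$ on $\partial\Sigma$, let $q_v$ project onto $e^vK$. This subspace is the range of the idempotent $c=e^vqe^{-v}$.

Since $\|[e^{inx},p]\|_1=|n|$, the operator $c-p_\Gamma$ is trace class and depends continuously on $v\in C^\infty$ in trace norm. The Kerzman–Stein identity $q_v(1+c-c^*)=c$ gives
$$q_v-c=-c\,(1+c-c^*)^{-1}(c-c^*),$$
so the same is true of $q_v-p_\Gamma$. Let $\nu(v)$ be the trace of the $H^1$ corner of $q_v-p_\Gamma$. It is continuous in $v$.

Let $G$ be a nowhere vanishing holomorphic function, smooth up to the boundary, and put $U=G/|G|$. Since $GK=K$, we have $q_{v+\log|G|}=U^*q_vU$. On one circle,
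$$\operatorname{tr}(U^*pU-p)=\sum_n n|\hat U(n)|^2,$$
which is the winding number of $U$. Therefore
$$\nu(v+\log|G|)=\nu(v)+w(G),\qquad w(G):=\frac1{2\pi}\int_{\Gamma^1}d\arg G.\tag{5.2}$$

Attach open collars to $\Sigma$. On an open Riemann surface $H^1(\mathcal O)=0$. By the exponential sequence, there are nowhere vanishing holomorphic functions $G_1,\dots,G_b$ such that the classes of $d\arg G_i/2\pi$ form a basis of $H^1(\Sigma,\mathbb Z)$. By (5.2), the continuous function
$$\Psi(y)=\nu\Big(\sum y_i\log|G_i|\Big)-\sum y_i\,w(G_i)$$
is $\mathbb Z^b$-periodic.

Choose $\omega$ so that $*dh$ is cohomologous to $\sum\omega_i\,d\arg G_i$. Then $h=\operatorname{Re}\chi+\sum\omega_i\log|G_i|$ with $\chi$ holomorphic. By Green's formula,
$$\sum\omega_i\,w(G_i)=\frac1{2\pi}\int_{\Gamma^1}*dh=\frac\kappa{2\pi}.$$
Applying (5.2) with $G=e^{t\chi}$ gives $\nu(th)=\kappa t/2\pi+\Psi(t\omega)$.

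On the other hand, $e^{th}K$ is the graph of $Ve^{-(D+t)}$. By (4.1), $\nu(th)-\nu(0)$ is the left side of (5.1). ∎

In particular, the number of $t_k$ in an interval of length one is uniformly bounded.

### 5.2 The Cardy formula

By Proposition 4.2, for $\operatorname{Re}s>0$,
$$Z(s):=\sum_n(s_n/s_1)^s=\exp\sum_k\ell_s(t_k),\qquad \ell_s(t)=\log(1+e^{-s|t|}).$$

**Proposition 5.2.** *As $s\to0$ in any sector $|\operatorname{Im}s|\le\Delta\operatorname{Re}s$, we have $\sum_k\ell_s(t_k)=\dfrac{\pi\kappa}{12s}+o(1)$ uniformly.*

*Proof.* In the sector, $\int_{\mathbb R}\ell_s=\pi^2/6s$ and $\|\ell_s'\|_1=O(1)$. The measure $\ell_s''$ has total variation $O(|s|)$.

Put $\lambda(t)=\frac12\log(1+e^{-2|t|})$, so that $\lambda''=\rho'-\delta_0$ and $\ell_s*\rho'-\ell_s=\ell_s''*\lambda$. The sums $\sum_k\lambda(t_k-t)$ are bounded in $t$, so
$$\sum_k\ell_s(t_k)=\sum_k(\ell_s*\rho')(t_k)+O(|s|).$$
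Differentiating (5.1) and integrating by parts, we find
$$\sum_k(\ell_s*\rho')(t_k)=\int\ell_s(t)\sum_k\rho'(t_k+t)\,dt=\frac{\pi\kappa}{12s}-\int\ell_s'(t)\,\Psi(t\omega)\,dt.$$

It remains to show that the last integral tends to zero. Since $\|\ell_s'\|_1$ is bounded and $\Psi$ is a uniform limit of trigonometric polynomials, it is enough to consider $\int\ell_s'(t)e^{i\mu t}dt$. This vanishes for $\mu=0$, and is $O(|s|/|\mu|)$ otherwise. ∎

We now apply Ingham's Tauberian theorem ([Ing41, Theorem 1′]; see also [BJM19]). It states that if $N$ is non-decreasing, $A>0$, and $\int e^{-sE}dN(E)\sim e^{A/s}$ as $s\to0$ uniformly in every such sector, then
$$N(E)\sim\frac1{2\sqrt\pi}(AE)^{-1/4}e^{2\sqrt{AE}}.$$
Taking $A=\pi\kappa/12$ proves Theorem B. ∎

## 6. Thin surfaces

### 6.1 Definitions

Let $S$ and $\varphi=(\varphi_j)$ be as in the introduction, and fix lifts of the $\varphi_j$ to the spin bundles. By (4.2) we may parametrize $\partial S$ analytically. Let $\Omega_S$ be a unit vector in $E(S)$.

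For $r<1$, let $X_r=S\setminus\bigcup\varphi_j(r\mathbb D)$, with incoming circles parametrized by $\varphi_j(re^{ix})$. By the sewing property there is a unique $T_r\in E(X_r)$ with $T_r\Omega=\Omega_S$, and $T_r=T_{r'}(r/r')^{L_0}$ for $r<r'$. Thus
$$T_\varphi:=T_r\,r^{-L_0}$$
is well defined on finite energy vectors, and $\|T_\varphi\|=\lim_{r\uparrow1}\|T_r\|\in[1,\infty]$.

### 6.2 Annuli

*Proof of Theorem C(1).* Put $\varphi_r=\varphi(r\,\cdot)$. Then $T_{\varphi_r}=T_r$, and $\vartheta_{\varphi_r}$ is a restriction of $\vartheta_\varphi$. By weak compactness in $W^{1,2}_0$, the energy $\mathcal E(\varphi_r)$ increases to $\mathcal E(\varphi)$. We may therefore assume that $\varphi$ is univalent near $\overline{\mathbb D}$ and that $\varphi(\overline{\mathbb D})\subset\mathbb D$.

Uniformize $\overline{\mathbb D}\setminus\varphi(\mathbb D)$ by a coordinate $w$, with $0\le\operatorname{Re}w\le m$, $\operatorname{Im}w\in\mathbb R/2\pi\mathbb Z$, and $\operatorname{Re}w=0$ on the inner curve. Let $D_s$ be the domain enclosed by $\{\operatorname{Re}w=s\}$. Let $g_s:D_s\to\mathbb D$ be conformal with $g_s(0)=0$ and $g_s'(0)>0$. Put $G_s=\log g_s$, and define $\gamma_s$ by $G_s(s+ix)=i\gamma_s(x)$.

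*Step 1: the norm as an action.* By reparametrization, $T_\varphi=c\,Ue^{-mL_0}U'$ with $U,U'$ unitary, so $\|T_\varphi\|=|c|$. Let $\xi_s$ be the unit vector assigned to $D_s$ with boundary parametrized by $x$. It is a vacuum for $p_s=u_{\gamma_s}pu_{\gamma_s}^*$. By sewing, $U'\Omega$ is proportional to $\xi_0$, and $e^{-sL_0}\xi_0$ is proportional to $\xi_s$. Since $\|T_\varphi\Omega\|=1$,
$$\log\|T_\varphi\|=-\log\|e^{-mL_0}\xi_0\|=\int_0^m\langle L_0\xi_s,\xi_s\rangle\,ds.$$

Counting occupation numbers gives $\langle L_0\xi_s,\xi_s\rangle=\sum_nn\langle(p-p_s)e_n,e_n\rangle$. Write $\gamma=\gamma_s$. With respect to $dy$, the operator $p_s-p$ has the smooth kernel (see Section 7.1)
$$\frac i{4\pi}\Bigg(\frac{\sqrt{\gamma'(x)\gamma'(y)}}{\sin\frac{\gamma(x)-\gamma(y)}2}-\frac1{\sin\frac{x-y}2}\Bigg)=\frac{i(x-y)}{2\pi}\Big(\frac{\{\gamma,x\}}{12}+\frac{\gamma'^2-1}{24}\Big)+O\big((x-y)^2\big).$$
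Here $\{\gamma,x\}=(\gamma''/\gamma')'-\frac12(\gamma''/\gamma')^2$. Applying $-i\partial_x$ and taking the trace recovers the familiar Schwarzian formula for the energy (cf. [FH05]), and hence
$$24\log\|T_\varphi\|=\frac1{2\pi}\int_0^m\!\!\int_0^{2\pi}\Big((\gamma_s''/\gamma_s')^2-\gamma_s'^2+1\Big)dx\,ds.\tag{6.1}$$

*Step 2: the last two terms.* The function $\dot G_s=\partial_sG_s$ is holomorphic on $D_s$. Differentiating $\operatorname{Re}G_s(s+ix)=0$ shows that $\operatorname{Re}\dot G_s=-\gamma_s'$ on $\partial D_s$. Harmonic measure from $0$ is $\gamma_s'\,dx/2\pi$, so
$$\partial_s\log g_s'(0)=-\frac1{2\pi}\int\gamma_s'^2\,dx.$$
Since $g_0'(0)=1/|\varphi'(0)|$ and $g_m=\mathrm{id}$, the last two terms of (6.1) contribute $\log|\varphi'(0)|+m$.

*Step 3: the first term.* Define $\vartheta_s=\arg(dG_s/dG_0)$ on $D_0$, with $\vartheta_s(0)=0$, and $\vartheta_s=\arg(dG_s/dw)$ on $D_s\setminus D_0$. Since $dG_0/dw>0$ on $\partial D_0$, the branches can be matched continuously there.

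On $\partial D_s$ we have $dG_s/dw=\gamma_s'>0$, so $\vartheta_s\in2\pi\mathbb Z$ on that curve. By continuity in $s$ it vanishes there. Thus $\vartheta_s\in W_0^{1,2}(D_s)$.

On both pieces $\partial_s\vartheta_s=\operatorname{Im}(d\dot G_s/dG_s)$. This function is harmonic on all of $D_s$, so it is orthogonal to $\vartheta_s$ in the Dirichlet inner product. Only the motion of the boundary contributes to the derivative of the energy:
$$\frac d{ds}\int_{D_s}|\nabla\vartheta_s|^2=\int_0^{2\pi}\Big|\partial_w\log\frac{dG_s}{dw}\Big|^2(s+ix)\,dx=\int_0^{2\pi}(\gamma_s''/\gamma_s')^2dx.$$
Finally $\vartheta_0=0$, while $\vartheta_m$ equals $\vartheta_\varphi$ on $\varphi(\mathbb D)$ and is harmonic on the annulus. So $\vartheta_m$ attains the infimum defining $\mathcal E(\varphi)$, and the first term of (6.1) contributes $\mathcal E(\varphi)$. ∎

### 6.3 Arbitrary genus

We first put $T_\varphi$ in normal form. Let $P=H^2(S)$, so that $P^\perp=JP$. Let $\mathcal V\subset H^0$ be the algebraic span of the negative modes. Using the creation operators $\psi^\pm$, we identify the incoming finite energy vectors with the algebraic exterior algebra $\Lambda(\mathcal V\oplus\mathcal V)$. Likewise $\mathcal F^1=\Lambda(P^\perp\oplus P^\perp)$, with vacuum $\Omega_S$.

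Let $\hat S$ be the double of $S$, with reflection $z\mapsto z^\#$. Extend $L$ to a spin bundle on $\hat S$ by Schwarz reflection in the frames $\sqrt{d\zeta}$, where $\zeta$ is real and increasing along $\partial S$. Sections holomorphic on the mirror half have boundary values in $JP$. Since $P\cap JP=0$, the extended bundle has no non-zero holomorphic section.

It therefore has a Szegő kernel $\mathcal S(z,w)$ [Fay73, Ch. II]. This kernel is holomorphic off the diagonal, and near the diagonal it differs from $\sqrt{dz}\sqrt{dw}/(z-w)$ by a holomorphic kernel.

For $v\in\mathcal V$, integrating $\mathcal S$ against $v$ around the points $\varphi_j(0)$ gives a meromorphic section $F_v$ of the extended bundle, with poles only at those points. It satisfies
$$\varphi^*F_v=v+Av,\qquad Bv:=F_v|_{\partial S}\in P^\perp,$$
where $Av$ is a series in the positive modes. By the residue theorem, $(Av,v')+(v,Av')=(Bv,Bv')=0$. Hence there is a quadratic expression $\iota_A$ in annihilation operators with $[\iota_A,\psi^\pm(v)]=-\psi^\pm(Av)$.

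Relation (3.1) for $T_r$ gives $\psi^\pm(Bv)T_\varphi=\epsilon T_\varphi\psi^\pm(v+Av)$. By induction on the number of particles,
$$T_\varphi=\Lambda(\epsilon B\oplus\epsilon B)\,\exp(\iota_A).\tag{6.2}$$

The next lemma is related to the use of trace class perturbations in [Ten16b].

**Lemma 6.1.** *Let $T$ and $T'$ be given by (6.2) with data $(A,B)$ and $(A',B')$. Suppose the forms $(A'v-Av,v')$ and $\langle B'v,B'v'\rangle-\langle Bv,Bv'\rangle$ are trace class. If $T$ is bounded, so is $T'$.*

*Proof.* The operator $\iota_{A'}-\iota_A$ is an absolutely summable combination of products of two annihilation operators of norm one. It is therefore bounded, and it commutes with $\iota_A$. So we may assume $A'=A$.

Abbreviate $\epsilon B\oplus\epsilon B$ to $B$, and similarly for $B'$. There are orthonormal vectors $v_k$ in the completion of $\mathcal V\oplus\mathcal V$ and summable $r_k\ge0$ with
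$$\|B'v\|^2\le\|Bv\|^2+\sum r_k|\langle v,v_k\rangle|^2 .$$
Thus $B'$ is a contraction composed with $v\mapsto Bv\oplus(\sqrt{r_k}\langle v,v_k\rangle)_k$. Let $c_I$ be the product of the annihilation operators of the $v_k$ with $k\in I$. Taking exterior powers gives
$$\|\Lambda(B')\xi\|^2\le\sum_{I\text{ finite}}\Big(\prod_{k\in I}r_k\Big)\|\Lambda(B)c_I\xi\|^2.$$
The $c_I$ are contractions commuting with $\iota_A$. Hence $\|T'\|^2\le\|T\|^2\prod(1+r_k)$. ∎

*Proof of Theorem C(2).* We first note that domains $U_j$ exist. Attach open collars to $S$, take an open topological disk containing $C_j$, and let $U_j$ be the component of its intersection with $\mathring S$ that contains $\varphi_j(\mathbb D)$. A Jordan curve in $U_j$ cannot enclose one of the non-compact collars, so $U_j$ is simply connected.

Put $\tilde\varphi_j=g_j\circ\varphi_j$. We compare $(S,\varphi)$ with the model $(\bigsqcup_j\overline{\mathbb D},\tilde\varphi)$, whose operator is $\hat\bigotimes_jT_{\tilde\varphi_j}$. By part (1), it suffices to show that if either operator is bounded, so is the other.

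Let $F$ be a nowhere vanishing holomorphic section of $L$ on $S$. If $T_\varphi$ is bounded, then so is $B$. The residue identity $(Bv,F)=(v,\varphi^*F)$ then shows that each $\varphi_j^*F$ lies in $H^2(\mathbb D)$. If instead the model operator is bounded, the same conclusion follows by arguing in the model, since holomorphic frames are comparable on $C=\bigcup C_j$.

Next, the residue theorem gives
$$(Av,v')=(\varphi^*F_v,v'),\qquad \langle Bv,Bv'\rangle=(v,\varphi^*F_{v'}^\#),$$
where $F^\#_{v'}$ is the reflected section, which is holomorphic on $S$. So both forms are double contour integrals of $v$ and $v'$ (or its conjugate) against pullbacks by $\varphi$. The kernels pulled back are $\mathcal S(z,w)$ and the reflection of $\mathcal S(z^\#,w)$, for $z,w\in C$.

By Schwarz reflection, $g_j$ and its spin lift extend to an embedding of a neighborhood $N_j$ of $C_j\cup C_j^\#$ into the sphere. We take the $N_j$ disjoint. Under these embeddings, the Szegő kernels of $\hat S$ and of the doubled model have the same singularity. Their difference is therefore holomorphic on $(\bigsqcup N_j)^2$.

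It follows that both differences of forms in Lemma 6.1 come from kernels which are smooth near $C\times C$. In the frame $F$, such a kernel has an expansion $\sum r_k\,\alpha_k(z)\alpha_k'(w)$, with $\sum|r_k|<\infty$ and $|\alpha_k|,|\alpha_k'|\le1$ on $C$. Since $\varphi_j^*F\in H^2(\mathbb D)$, we may move the contours to the unit circle. There the $k$-th term is a rank one form of norm $O(|r_k|)$. Both differences are thus trace class, and Lemma 6.1 completes the proof. ∎

### 6.4 Examples

**Corollary 6.2.** *Let $\eta\ge0$ be Lipschitz and $2\pi$-periodic. Let $\varphi$ map $\mathbb D$ onto $\{0\}\cup\{e^{-y+ix}:y>\eta(x)\}$, fixing $0$. Then $T_\varphi$ is bounded if and only if*
$$\eta'\in H^{1/2}\qquad\text{and}\qquad\int_{\{\eta>0\}}\frac{\eta'^2}{\eta}\,dx<\infty.$$

*Proof.* The image is starlike, so $\vartheta_\varphi$ is a bounded harmonic function, and its boundary values are $\alpha=\arctan\eta'$. By the trace theorem for Lipschitz domains, it has finite energy exactly when $\eta'\in H^{1/2}$.

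Suppose $\vartheta$ is a competitor for $\mathcal E(\varphi)$. For almost every $x$,
$$\alpha(x)^2\le\eta(x)\int_0^{\eta(x)}|\partial_y\vartheta|^2dy,$$
so the second condition is necessary.

Conversely, extend $\vartheta_\varphi$ to a function $\Theta$ of finite energy on $\mathbb D$, and put $\vartheta=\Theta\cdot y/\max(y,\eta)$. On $\{y<\eta\}$ the multiplier has gradient $O(1/\eta)$, and
$$\Theta^2\le2\alpha^2+2\eta\int_0^\eta|\partial_y\Theta|^2dy.$$
So $\vartheta$ has finite energy. Its trace on $y=0$ vanishes, because $\alpha=0$ almost everywhere on $\{\eta=0\}$. ∎

The first condition says that $\log\varphi'$ has finite Dirichlet integral, that is, that the curve is Weil–Petersson [TT06]. Take a smooth non-zero $b\ge0$ supported in $(1,2)$, and on one period put
$$\eta(x)=\sum_{k\ge1}k^{-1}2^{-k}\,b(2^kx).$$
Then $\eta\in C^1$. The dilates of $b'$ have $H^{1/2}$ inner products which decay geometrically in the difference of the indices, so $\eta'\in H^{1/2}$. But $\int\eta'^2/\eta$ is a positive multiple of $\sum k^{-1}$. This Weil–Petersson curve therefore gives an unbounded operator.

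**Corollary 6.3.** *If the $\varphi_j$ are $C^2$ embeddings of $\overline{\mathbb D}$, then $T_\varphi$ is bounded, in any genus.*

*Proof.* By Theorem C it suffices to show that $\mathcal E(\varphi)<\infty$ for a $C^2$ embedding $\varphi:\overline{\mathbb D}\to\overline{\mathbb D}$ fixing $0$. Let $|\varphi(\zeta_0)|=1$. By tangency, $\vartheta_\varphi(\varphi(\zeta_0))\in2\pi\mathbb Z$. This number is also the variation of $\arg(\varphi(\zeta_0)-\varphi(t\zeta_0))$ over $0\le t<1$, which is at most $\pi/2$ in modulus. Hence it is zero.

Near $\varphi(\zeta_0)$ the curve is a graph $y=\eta(x)$ with $0\le\eta\in C^2$, so $\eta'^2\le C\eta$. The preceding proof gives a finite energy extension of $\vartheta_\varphi$ near this point, vanishing on the unit circle. Away from the contact points such local extensions exist trivially, and a partition of unity joins them. ∎

## 7. The restricted unitary group

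It remains to prove Theorem 2.1. It is the counterpart, for homeomorphisms, of the results of [KSS25, MW26] for curves, and we claim no novelty for the sufficiency. For Proposition 4.1 we need the necessity without assuming in advance that $\gamma$ is quasisymmetric.

### 7.1 Reduction to a kernel

Let $\mathcal He_n=\operatorname{sgn}(n)e_n$. This operator differs from $2p-1$ by rank at most one, and it anticommutes with $J$. Off the diagonal its kernel is $\frac i{2\pi}\csc\frac{x-y}2$ on $H_{NS}$ and $\frac i{2\pi}\cot\frac{x-y}2$ on $H_R$.

If $u_\gamma\mathcal Hu_\gamma^*-\mathcal H$ is Hilbert–Schmidt, its off-diagonal kernel is square integrable. Conversely, suppose that kernel is square integrable, and subtract the Hilbert–Schmidt operator it defines. What remains commutes with the indicator functions of arcs, so it is a multiplication operator. It is self-adjoint and anticommutes with $J$, so it vanishes.

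Both kernels of $\mathcal H$ equal $i/(\pi(x-y))+O(1)$ near the diagonal, and $\sqrt{\gamma'(x)\gamma'(y)}$ is square integrable. Hence $[u_\gamma,p]$ is Hilbert–Schmidt if and only if
$$Q(x,y)=\frac{\sqrt{\gamma'(x)\gamma'(y)}}{\gamma(x)-\gamma(y)}-\frac1{x-y}$$
is square integrable near the diagonal, over one period.

### 7.2 Sufficiency

Let $\lambda=\log\gamma'\in H^{1/2}$. Let $I$ range over the intervals $2\pi2^{-n}[k,k+2]$ in one period, with $n$ large. The sets
$$W_I=\{(x,y)\in I^2:|x-y|\ge|I|/4\}$$
cover a punctured neighborhood of the diagonal.

Put $\lambda_I=\lambda-\operatorname{avg}_I\lambda$ and $a_I=(\operatorname{avg}_I\lambda_I^4)^{1/4}$. The Sobolev embedding $H^{1/4}\subset L^4$ gives
$$a_I^2\le C|I|^{-1/2}\iint_{I^2}\frac{|\lambda(x)-\lambda(y)|^2}{|x-y|^{3/2}}\,dx\,dy.$$
Since $\sum_{I\ni x,y}|I|^{-1/2}\le C|x-y|^{-1/2}$, we obtain $\sum a_I^2<\infty$. Since $H^{1/2}\subset\mathrm{VMO}$, the John–Nirenberg inequality bounds $\operatorname{avg}_Ie^{8|\lambda_I|}$ uniformly.

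On $W_I$ we have
$$(x-y)\,Q(x,y)=M^{-1}e^{(\lambda_I(x)+\lambda_I(y))/2}-1,\qquad M=\operatorname{avg}_{[x,y]}e^{\lambda_I}.$$
Jensen's inequality bounds $M$ below. The inequality $|e^z-1|\le|z|e^{|z|}$ and Cauchy–Schwarz give $|M-1|\le Ca_I$ and
$$\operatorname{avg}_{I^2}\big|e^{(\lambda_I(x)+\lambda_I(y))/2}-1\big|^2\le Ca_I^2.$$
Hence $\iint_{W_I}Q^2\le Ca_I^2$, and we sum over $I$.

### 7.3 Necessity

We control the symmetric second differences of $\gamma$, which are known to detect the Weil–Petersson class among quasisymmetric maps [WHS18].

Let $\varepsilon(x,t)^2$ be the integral of $Q^2$ over $\{(y,z)\in[x-2t,x+2t]^2:|y-z|\ge t\}$. Then $\varepsilon\to0$ uniformly as $t\to0$. By Fubini's theorem, for small $t_0$,
$$\int_0^{t_0}\|\varepsilon(\cdot,t)\|_2^2\,\frac{dt}{t^2}<\infty.$$

For disjoint intervals, $\ell(I,I')=\iint_{I\times I'}(y-z)^{-2}$ is the logarithm of a cross-ratio of their endpoints. A change of variables and the triangle inequality give
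$$\big|\ell(\gamma I,\gamma I')^{1/2}-\ell(I,I')^{1/2}\big|\le\|Q\|_{L^2(I\times I')}.$$
So for small $t$, the map $\gamma$ changes each cross-ratio of four of the points $x+jt$, $|j|\le2$, by $O(\varepsilon(x,t))$.

Put $y_j=1/(\gamma(x+jt)-\gamma(x))$, and let
$$d_1=y_1-y_2,\qquad d_2=y_2-y_{-2},\qquad d_3=y_{-2}-y_{-1}.$$
The quotients $d_1/d_2$ and $d_3/d_2$ are such cross-ratios, so both equal $\frac12+O(\varepsilon)$. Define
$$b(x,t)=\frac{\gamma(x+t)+\gamma(x-t)-2\gamma(x)}{\gamma(x+t)-\gamma(x-t)}=-\frac{y_1+y_{-1}}{y_1-y_{-1}}\in(-1,1).$$
Then
$$b(x,t)=\frac{d_2\,b(x,2t)-d_1+d_3}{d_1+d_2+d_3}=\tfrac12\,b(x,2t)+O(\varepsilon(x,t)).\tag{7.1}$$
After decreasing $t_0$, it follows that $|b|\le\frac34$ for $t\le t_0$.

Let $\mathsf b(t)=\|b(\cdot,t)\|_2$, and let $N_\delta$ be its norm in $L^2((\delta,t_0),dt/t^2)$. Equation (7.1) gives $N_\delta\le N_\delta/\sqrt2+C$, with $C$ independent of $\delta$. Hence $N_0<\infty$.

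Finally let $\lambda_t(x)=\log\big((\gamma(x+t)-\gamma(x))/t\big)$. With $b=b(x+t,t)$,
$$\lambda_{2t}(x)-\lambda_t(x)=-\log(1-b),\qquad\lambda_t(x+t)-\lambda_t(x)=\log\frac{1+b}{1-b}.$$
Both have $L^2$ norm at most $C\,\mathsf b(t)$. Since $\lambda_t\to\lambda=\log\gamma'$ almost everywhere, telescoping gives
$$\|\lambda(\cdot+t)-\lambda\|_2\le C\sum_{k\ge0}\mathsf b(2^{-k}t).$$
The $k$-th term has norm at most $2^{-k/2}N_0$ in $L^2((0,t_0),dt/t^2)$. Thus $\int_0^{t_0}\|\lambda(\cdot+t)-\lambda\|_2^2\,dt/t^2<\infty$, which says that $\lambda\in H^{1/2}$. ∎
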